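# Quantum Transport of Quarkonium Momentum and a Sharp Bound on Its Elliptic Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ratio $r_{AA}$ of mean squared transverse momenta and the elliptic flow of quarkonia are usually treated as two separate signs of regeneration. We derive both from the non-Abelian quantum master equation, for a nonrelativistic heavy quark pair in a fireball with uniform temperature and anisotropic linear flow. The center-of-mass moments obey a finite closed system for any complex potential. For soft scattering, the center-of-mass motion is exactly a Langevin process that acts only while the pair is a color octet. Under explicit conditions on the flow, this gives $0\le \bar v_2\le k\,(r_0-r_{AA})/r_{AA}$, where $\bar v_2$ is the $p_t^2$-weighted elliptic flow and $r_0$ is the cold-matter baseline. The constant $k$ is optimal and does not depend on the potential, the diffusion coefficient or the regenerated fraction.

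## 1. Introduction

Heavy quarks are created at the start of a nuclear collision and cross the quark-gluon plasma during its whole lifetime. The plasma destroys their bound states [1], but it also forms new ones, so the quarkonium yield alone says little about either process. Momentum distributions carry more information [2]. Zhou, Dai, Xu and Zhuang [3], following Ref. [4], used a classical transport equation to show that
$$r_{AA}=\langle p_t^2\rangle_{AA}/\langle p_t^2\rangle_{pp}$$
falls and the elliptic flow rises when regeneration takes over from initial production.

Later work has gone in two directions. Classical models now couple quarkonia to diffusing heavy quarks [5–8], with numerical results that depend on the chosen rates. Open quantum system calculations [9–13] treat dissociation and regeneration coherently, and find that regeneration is essential for excited bottomonia [12]. These calculations, however, remove the center-of-mass motion. The pair travels on a straight line, and its elliptic flow comes only from path-length differences [14]. Very recently, leading recoil corrections at thermal momenta were derived in the quantum optical regime [15].

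Here we keep the center-of-mass motion in the quantum Brownian regime, to all orders in the drag and with its space-momentum correlations. We reduce $r_{AA}$ and the elliptic flow exactly to the relative motion, and then prove a sharp inequality between them. To our knowledge both results are new. The treatment is analytic throughout.

## 2. Heavy Quark Pair Transport

A single heavy quark of mass $m$ follows a Langevin equation with momentum diffusion coefficient $\kappa$ and drag $\gamma=\kappa/2mT$. For a pair, color and coherence must also be kept. To first order in $1/T$, its density matrix obeys [9,10]
$$
\dot\rho=-i[\hat H,\rho]-\int_{\bf q}D(q)\Big(\tfrac12\big[n_{\bf q}^{a\dagger},[n_{\bf q}^a,\rho]\big]+\frac{i}{4T}\big[n_{\bf q}^{a\dagger},\{\dot n_{\bf q}^a,\rho\}\big]\Big).\tag{1}
$$
Here $n_{\bf q}^a=e^{i{\bf q}\cdot{\bf x}_1}t_1^a+e^{i{\bf q}\cdot{\bf x}_2}t_2^a$ is the color density, and color indices are summed. The collision kernel $D(q)\ge0$ is isotropic, has a finite fourth moment and may depend on time. It gives $\kappa=(C_F/3)\int_{\bf q}Dq^2$, with $C_F=4/3$.

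With center-of-mass variables $({\bf R},{\bf P})$, relative variables $({\bf r},{\bf p})$ and $M=2m$, the Hamiltonian is
$$
\hat H=\frac{{\bf P}^2}{2M}+\hat h,\qquad \hat h=\frac{{\bf p}^2}{m}+V_s(r,t)\,\Pi_s+V_o(r,t)\,\Pi_o ,\tag{2}
$$
where $\Pi_{s}$ and $\Pi_o$ project on the singlet and the octet.

As in the coupled calculation of Ref. [8], we take a uniform fireball with temperature $T(t)$. Its flow is $u_i=H_i(t)x_i$, with continuous expansion rates $H_i$ and no sum over $i$. Time is counted from the production of the pair, and $D=0$ before the medium forms. Friction acts on the motion relative to the fluid, so
$$
\dot n_{\bf q}^a=i[\hat H,n_{\bf q}^a]-\sum_{l=1,2}{\bf u}({\bf x}_l)\cdot\nabla_l\,n_{\bf q}^a .\tag{3}
$$

Define $Q^a=t_1^a+t_2^a$ and $\Delta^a=t_1^a-t_2^a$. The quark and antiquark have the same Casimir, so
$$
Q^aQ^a=3\,\Pi_o,\qquad Q^a\Delta^a=\Delta^aQ^a=0 .\tag{4}
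$$
We call an operator color invariant if it commutes with all $Q^a$. The Hamiltonian and the color-averaged state $\rho$ are color invariant, and Eq. (1) preserves this property.

Consider a product of one $Q^a$, one $\Delta^a$ and any color invariant factors. We can move $Q^a$ next to $\Delta^a$, so the product vanishes by Eq. (4). We call this the *color rule*.

## 3. Heavy Quark Potential and Center-of-Mass Motion

The real potentials $V_s$ and $V_o$ are left arbitrary. The kernel $D$ fixes the imaginary singlet potential,
$${\rm Im}V=-C_F\int_{\bf q}D\,(1-\cos{\bf q}\cdot{\bf r}).$$
We first show that the center-of-mass moments close for any such complex potential.

Let ${\bf W}={\bf P}/M-{\bf u}({\bf R})$ be the velocity relative to the fluid. Since the flow is linear,
$$
n_{\bf q}^a=e^{i{\bf q}\cdot{\bf R}}\nu_{\bf q}^a,\qquad
\dot n_{\bf q}^a=e^{i{\bf q}\cdot{\bf R}}\Big[i\Big({\bf q}\cdot{\bf W}+\frac{q^2}{2M}\Big)\nu_{\bf q}^a+\dot\nu_{\bf q}^a\Big],\tag{5}
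$$
where
$$
\nu_{\bf q}^a=Q^a\cos\frac{{\bf q}\cdot{\bf r}}2+i\Delta^a\sin\frac{{\bf q}\cdot{\bf r}}2,\qquad
\dot\nu_{\bf q}^a=i[\hat h,\nu_{\bf q}^a]-{\bf u}({\bf r})\cdot\nabla_{\bf r}\nu_{\bf q}^a .
$$
In both $\nu$ and $\dot\nu$, the part with $Q^a$ is even in $\bf q$ and the part with $\Delta^a$ is odd. By the color rule, every color-summed bilinear in $\nu$ and $\dot\nu$ is therefore even in $\bf q$.

In the terms of Eq. (1) with both operators on the same side of $\rho$, the exponentials cancel. The remaining center-of-mass dependence is ${\bf q}\cdot{\bf W}$ times an even bilinear, which integrates to zero. These terms act only on the relative motion.

After ${\bf q}\to-{\bf q}$ in half of the other terms, they combine to
$$n\rho n^\dagger+\frac{i}{4T}(\dot n\rho n^\dagger-n\rho\dot n^\dagger).$$
Now take the Wigner transform in $({\bf R},{\bf P})$ only, so that $\rho({\bf R},{\bf P})$ remains an operator on the relative motion and color. Because $\bf W$ is linear in $\bf R$ and $\bf P$, these terms describe exactly a jump ${\bf P}\to{\bf P}+{\bf q}$. Its operator-valued rate is $D\,[\mathcal G_{\bf q}-({\bf q}\cdot{\bf W}/2T)\mathcal J_{\bf q}]$, where
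$$
\mathcal J_{\bf q}\rho=\nu_{\bf q}^a\rho\,\nu_{\bf q}^{a\dagger},\qquad
\mathcal G_{\bf q}\rho=\Big(1-\frac{q^2}{4MT}\Big)\mathcal J_{\bf q}\rho+\frac{i}{4T}\big(\dot\nu_{\bf q}^a\rho\,\nu_{\bf q}^{a\dagger}-\nu_{\bf q}^a\rho\,\dot\nu_{\bf q}^{a\dagger}\big).\tag{6}
$$

For a polynomial $\phi({\bf R},{\bf P})$ of degree at most two, write $\rho[\phi]=\int d^3R\,d^3P\,\phi\,\rho$. Expand $\phi({\bf R},{\bf P}+{\bf q})$ in $\bf q$ and discard the odd terms. This gives
$$
\frac{d}{dt}\rho[\phi]=\mathcal L\rho[\phi]+\rho\Big[\frac{\bf P}{M}\cdot\nabla_{\bf R}\phi\Big]
+\sum_{ij}\Big(\frac12\mathcal G_{ij}\,\rho[\partial_i\partial_j\phi]-\frac1{2T}\mathcal J_{ij}\,\rho[W_i\partial_j\phi]\Big).\tag{7}
$$
Here $\partial_i=\partial/\partial P_i$, $\mathcal J_{ij}=\int_{\bf q}Dq_iq_j\mathcal J_{\bf q}$, and $\mathcal G_{ij}$ is defined in the same way. The operator $\mathcal L$ is the usual generator of the relative motion, which evolves $\rho[1]$.

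Every polynomial on the right of Eq. (7) again has degree at most two. The second moments thus follow, without truncation, from finitely many coupled copies of the equation for the relative motion.

More can be said for soft scattering, which is the dipole limit used in Refs. [11,12]. Expand $n_{\bf q}^a=Q^a+i{\bf q}\cdot{\bf O}^a+\dots$ and keep order $q^2$ in Eq. (1). Terms containing the zeroth order $Q^a$ vanish, because $[Q^a,\rho]=0$, $\dot Q^a=0$ and $[Q^a,G^a]=0$ for any adjoint operator $G^a$. What remains is a colored Caldeira–Leggett equation [16],
$$
\dot\rho=-i[\hat H,\rho]-\frac{\kappa}{C_F}\sum_i\Big(\tfrac12\big[O_i^a,[O_i^a,\rho]\big]+\frac{i}{4T}\big[O_i^a,\{J_i^a,\rho\}\big]\Big),\tag{8}
$$
with
$$
O_i^a=R_iQ^a+o_i^a,\qquad J_i^a=W_iQ^a+j_i^a,\qquad o_i^a=\tfrac12r_i\Delta^a,\qquad j_i^a=i[\hat h,o_i^a]-H_io_i^a .
$$
The color rule removes all mixed terms, and the terms with two factors $Q^a$ give $3\Pi_o$. The Wigner transform is then
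$$
\Big(\partial_t+\frac{\bf P}{M}\cdot\nabla_{\bf R}\Big)\rho=\mathcal L\rho+\eta\,\Pi_o\,\nabla_{\bf P}\cdot\big({\bf P}-M{\bf u}+MT\nabla_{\bf P}\big)\rho,\qquad \eta=\frac98\gamma .\tag{9}
$$

As is standard, we add the term $-(\kappa/32C_FT^2)\sum_i[j_i^a,[j_i^a,\rho]]$ to bring the relative part to Lindblad form. With $\ell_i^a=o_i^a+ij_i^a/4T$,
$$
\mathcal L\rho=-i\Big[\hat h+\frac{\kappa}{8C_FT}\sum_i\{o_i^a,j_i^a\},\rho\Big]+\frac{\kappa}{C_F}\sum_i\Big(\ell_i^a\rho\,\ell_i^{a\dagger}-\tfrac12\{\ell_i^{a\dagger}\ell_i^a,\rho\}\Big).\tag{10}
$$
Without flow, this is the next-to-leading order equation of Refs. [11,12], with its thermal mass shift included in $V_{s,o}$. Below we use only its Lindblad form.

The Casimir scaling of $\eta$ is expected, and color-dependent friction already appears in the semiclassical equations of Ref. [10]. What matters in Eq. (9) is that the center of mass couples to the quantum internal motion only through $\Pi_o$. This is a non-Abelian counterpart of Kohn's theorem [17]. As a check, a pair with random color is an octet with probability $8/9$, and its mean drag is the single quark value $\gamma$.

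## 4. Nuclear Matter Effects and Color Histories

Cold nuclear matter effects, such as shadowing and Cronin broadening, enter through the initial state. We take this state to be a positive mixture of products $f_{\rm in}({\bf R},{\bf P})\,\rho_{\rm in}$, with $f_{\rm in}$ normalized. For $i=x,y$, each component is assumed to satisfy
$$
\langle P_i^2\rangle=\sigma_{\rm in},\qquad\langle R_iP_i\rangle=0,\qquad\langle R_i^2\rangle=X_i .\tag{11}
$$
The values of $\sigma_{\rm in}$ and $X_i$ may differ between components.

A pair from one hard collision is such a component, with an arbitrary spectrum and an arbitrary singlet or octet wave function. So is a quark and an antiquark from different collisions, if both have the same centered Gaussian Wigner function with isotropic transverse momenta and no space-momentum correlation. The product of two identical Gaussians factorizes in center-of-mass and relative variables. In the dilute limit, the yield is a sum over all pairings.

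The hot medium acts through Eq. (9), which we solve by combining quantum trajectories [18] with Kac's method for occupation times [19]. Split $\mathcal L=\mathcal L_0+\mathcal L_1$, where $\mathcal L_1$ contains the jumps from singlet to octet and back. Let $U$ be the propagator of $\mathcal L_0$, which preserves the color sector. Both $U$ and $\mathcal L_1$ are completely positive.

A *color history* $\chi$ consists of an initial sector and the times $t_1<\dots<t_n$ at which the sector changes. Set $\chi(t)=1$ in the octet and $\chi(t)=0$ in the singlet. For a quarkonium state $\Psi$ observed at time $t_f$, the weight of the history is
$$
d\mu(\chi)=\langle\Psi|\,U(t_f,t_n)\mathcal L_1(t_n)\cdots\mathcal L_1(t_1)U(t_1,0)\rho_{\rm in}\,|\Psi\rangle\,dt_1\cdots dt_n\ \ge0 ,\tag{12}
$$
with $\rho_{\rm in}$ projected on the initial sector.

Expand Eq. (9) in powers of $\mathcal L_1$. Between two changes, $\Pi_o$ equals the number $\chi(t)$. The internal and center-of-mass generators then act on different variables and commute. Every term of the series factorizes, and the quarkonium distribution is
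$$
f_\Psi({\bf R},{\bf P})=\int d\mu(\chi)\,f_\chi({\bf R},{\bf P}).\tag{13}
$$
The integral includes the sums over $n$ and over initial components. The function $f_\chi$ is $f_{\rm in}$ evolved with the classical equations
$$
\dot R_i=\frac{P_i}{M},\qquad \dot P_i=-\eta\chi\,(P_i-MH_iR_i)+\xi_i,\qquad\langle\xi_i(t)\xi_j(t')\rangle=2MT\eta\chi\,\delta_{ij}\delta(t-t').\tag{14}
$$
The series converges in norm for any finite basis of the relative motion. In the continuum it defines the standard minimal solution [20]. Our bounds do not depend on this cutoff.

All of the quantum dynamics is now contained in the positive measure $\mu$. Histories with $\chi\equiv0$ are the surviving primordial quarkonia, and all others are regenerated.

## 5. Quarkonium Transverse Momentum and Elliptic Flow

The natural partner of $r_{AA}$ is the elliptic flow $v_2(p_t)$ averaged with weight $p_t^2\,dN$,
$$
\bar v_2=\frac{\langle P_x^2-P_y^2\rangle}{\langle P_x^2+P_y^2\rangle}.\tag{15}
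$$

For a given history, define $A_i(t)$ and $B_i(t)$ by
$$
\dot A_i=\eta\chi A_i-B_i,\qquad \dot B_i=-\eta\chi H_iA_i,\qquad A_i(t_f)=1,\quad B_i(t_f)=0 .\tag{16}
$$
Equation (14) gives $d(A_iP_i+MB_iR_i)/dt=A_i\xi_i$. The final value of $\langle P_i^2\rangle$ for this history is therefore
$$
\sigma_i=\sigma_{\rm in}A_i(0)^2+M^2X_iB_i(0)^2+2M\int_0^{t_f}T\eta\chi A_i^2\,dt .\tag{17}
$$
Averaging Eq. (17) with $\mu$ gives $r_{AA}$ and $\bar v_2$ exactly.

Fix a number $\sigma_0$ that is at least as large as every $\sigma_{\rm in}$, and put $r_0=2\sigma_0/\langle p_t^2\rangle_{pp}$. If the primordial component is the hardest one, we choose $\sigma_0$ equal to its $\sigma_{\rm in}$. Then $r_0$ is the value of $r_{AA}$ from cold matter effects alone.

Consider first a medium at rest with constant $T$, and let $\sigma_{\rm in}=\sigma_0$. With $\Lambda=\int_0^{t_f}\eta\chi\,dt$, Eq. (17) gives
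$$
r_{AA}=r_T+(r_0-r_T)\frac{N(2)}{N(0)},\qquad r_T=\frac{2MT}{\langle p_t^2\rangle_{pp}},\qquad N(z)=\int d\mu\,e^{-z\Lambda}.\tag{18}
$$
Here $N(z)$ is the ordinary quarkonium yield computed with an extra octet loss, $\mathcal L\to\mathcal L-z\eta\Pi_o$. Thus $r_{AA}$ measures the drag accumulated in the octet.

This drag is substantial. With $\kappa=4T^3$ as in Ref. [12], $T=0.3$ GeV and $m=4.7$ GeV, one has $\eta\simeq0.22\ {\rm fm}^{-1}$. One fm/$c$ in the octet removes about a third of the nonthermal part of $\langle P_t^2\rangle$.

We now turn to the expanding medium. Define
$$
s_i(t)=1-H_it-\frac{MT}{\sigma_0},\qquad g_i(t)=t-H_i\Big(t^2+\frac{M^2X_i}{\sigma_0}\Big),\qquad c=\inf_t\frac{s_x}{s_y}.\tag{19}
$$
Assume that, for some constant $\lambda\ge1$, all $0\le t\le t_f$ and every initial component,

- (i) $H_x\ge\lambda H_y\ge0$ and $H_x^2X_x\ge H_y^2X_y$;
- (ii) $s_x>0$ and $g_x\ge0$;
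- (iii) $\lambda g_x\ge c\,g_y$.

Condition (i) says that the flow is stronger in the reaction plane. Condition (ii) says that freely streaming pairs are harder than the medium and outrun it on average. Condition (iii) keeps this lead from being much smaller in plane than out of plane. None of them involves the potential or $\kappa$.

**Under these conditions, for any potentials, any $\kappa(t)\ge0$ and any state $\Psi$, the solution of Eq. (9) has $r_{AA}\le r_0$ and**
$$
\boxed{\ 0\le\bar v_2\le k\,\frac{r_0-r_{AA}}{r_{AA}},\qquad k=\sup_{t\le t_f}k(t),\qquad k(t)=\frac{(H_x-H_y)\,t}{2-(H_x+H_y)\,t-2MT/\sigma_0}\ }\tag{20}
$$

To prove this, fix a history and write Eq. (16) in integral form,
$$
A_i(t)=e^{-\int_t^{t_f}\eta\chi}+\int_t^{t_f}e^{-\int_t^{t'}\eta\chi}B_i(t')\,dt',\qquad B_i(t)=\int_t^{t_f}\eta\chi H_iA_i\,dt' .
$$
Iteration gives a convergent series whose terms are nonnegative and increase with $H_i$. Condition (i) then implies
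$$
A_x\ge A_y>0,\qquad B_x\ge\lambda B_y\ge0,\qquad X_xB_x^2\ge X_yB_y^2 .\tag{21}
$$
Comparing Eq. (17) term by term, we get $\sigma_x\ge\sigma_y$.

For the upper bound, introduce
$$
\Phi_i(t)=(A_i+tB_i)^2+\frac{M^2X_i}{\sigma_0}B_i^2+\frac{2M}{\sigma_0}\int_t^{t_f}T\eta\chi A_i^2\,dt' .
$$
Equation (16) gives $d(A_i+tB_i)/dt=\eta\chi A_i(1-H_it)$, and hence
$$\dot\Phi_i=2\eta\chi A_i(A_is_i+B_ig_i).$$
We have $\Phi_i(t_f)=1$, while $\Phi_i(0)$ is given by Eq. (17) with $\sigma_{\rm in}$ replaced by $\sigma_0$, divided by $\sigma_0$. The deficit $d_i=1-\sigma_i/\sigma_0$ is therefore
$$
d_i=\Big(1-\frac{\sigma_{\rm in}}{\sigma_0}\Big)A_i(0)^2+2\int_0^{t_f}\eta\chi\,\big(A_i^2s_i+A_iB_ig_i\big)\,dt .\tag{22}
$$

By (ii), $d_x\ge0$. Since $0<s_x\le s_y$, we have $0<c\le1$. Equation (21) and conditions (ii) and (iii) now give
$$
A_x(0)^2\ge cA_y(0)^2,\qquad A_x^2s_x\ge cA_y^2s_y,\qquad A_xB_xg_x\ge\lambda A_yB_yg_x\ge cA_yB_yg_y .
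$$
Thus $d_y\ge d_x\ge c\,d_y$ for every history. Because $k(t)=(s_y-s_x)/(s_y+s_x)$, we have $k=(1-c)/(1+c)$, so
$$
0\le d_y-d_x\le k\,(d_x+d_y).\tag{23}
$$
These inequalities are linear, and $\mu$ is positive, so they survive the average over histories. Finally,
$$
\frac{r_{AA}}{r_0}=1-\frac{\langle d_x+d_y\rangle}2,\qquad \bar v_2\,\frac{r_{AA}}{r_0}=\frac{\langle d_y-d_x\rangle}2 .
$$
This proves $r_{AA}\le r_0$ and Eq. (20).

Neither side of Eq. (20) can be improved. Take $\sigma_{\rm in}=\sigma_0$ and a continuous $T(t)$, and consider any system that regenerates with nonzero probability. Let $\kappa$ be supported in an interval of length $\epsilon$ at time $t_*$, with $\int\eta\,dt\le\epsilon$. Then $A_i=1+O(\epsilon)$ and $B_i=O(\epsilon)$, uniformly in the history. Equation (22) becomes $d_i=2[s_i(t_*)+o(1)]\Lambda$, and so
$$
k_{AA}\equiv\frac{\bar v_2\,r_{AA}}{r_0-r_{AA}}\ \longrightarrow\ k(t_*)\qquad(\epsilon\to0).\tag{24}
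$$
Since $k(0)=0$, every value between $0$ and $k$ is approached. Late drag is known from simulations to give more flow at a given quenching [21]. Equation (20) gives the exact limit of this effect for second moments.

The ratio $k_{AA}$ is itself a useful observable. Primordial quarkonia with $\sigma_{\rm in}=\sigma_0$ have $d_x=d_y=0$, so their fraction cancels from $k_{AA}$, although it does not cancel from $r_{AA}$ or $\bar v_2$. Moreover, suppose that all observed quarkonia were singlets after a time $t_1$, and that (i)–(iii) hold on $[0,t_1]$. The same proof gives $k_{AA}\le\sup_{t\le t_1}k(t)$. A measured $k_{AA}$ therefore bounds from below the time until which regeneration continued, without any knowledge of the rates.

The proof works for each function $\eta\chi\ge0$ separately. It therefore also covers regeneration from kinetically equilibrated charm, which corresponds to $\eta\chi\to\infty$ until formation and $\eta\chi=0$ afterwards. This is the classical picture of Refs. [3,4] for uniform, momentum-independent rates and nonrelativistic motion.

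The unweighted flow follows as well when each $f_{\rm in}$ is a centered Gaussian with diagonal covariance. Mixtures of these include power-law spectra. Every $f_\chi$ is then Gaussian, and
$$
v_2=\langle\cos2\varphi\rangle=\Big\langle\frac{\sqrt{\sigma_x}-\sqrt{\sigma_y}}{\sqrt{\sigma_x}+\sqrt{\sigma_y}}\Big\rangle_\mu .\tag{25}
$$
Under (i) alone, each history contributes an azimuthal factor $e^{b\cos2\varphi}$ with $b\ge0$. Hence $v_2(p_t)\ge0$ at every $p_t$.

Beyond the dipole limit, Eq. (20) holds to first order in the center-of-mass drag for any kernel $D$. Take the recoilless Lindblad generator for $\mathcal L$, as in Ref. [13], with $\mathcal G_{ij}=\mathcal J_{ij}$. Let $\sigma_{\rm in}=\sigma_0$, let $\rho_{\rm in}$ be rotationally invariant, and sum over the polarizations of $\Psi$.

Denote by $E(t)\ge0$ the final projector evolved backwards with $\mathcal L$, divided by the yield. Rotational invariance and positivity give
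$${\rm Tr}\big(E\,\mathcal J_{ij}\rho[1]\big)=w(t)\,\delta_{ij},\qquad w\ge0.$$
Inserting the free-streaming moments into the last sum of Eq. (7), we find
$$
\langle d_i\rangle=\int_0^{t_f}\frac{w(t)}{MT}\,s_i(t)\,dt .\tag{26}
$$
The averaged form of Eq. (23) follows from $s_y\ge s_x\ge c\,s_y$. At this order only $H_x\ge H_y$ and $s_x>0$ are needed.

As an illustration, take an elliptic fireball with half axes $a_i(1+t^2/\tau_i^2)$. Choose $\tau_x^2=75\ {\rm fm}^2$, $\tau_y^2=175\ {\rm fm}^2$, $a_i^2=\tau_i^2/5$ and $t_f=5$ fm/$c$. The initial half axes are 3.9 and 5.9 fm, and the final surface velocities are 0.52 and 0.34.

For a production density proportional to $1-x^2/a_x^2-y^2/a_y^2$, one has $X_i=\tau_i^2/30$. Then
$$
\beta_i\equiv H_it=\frac{2t^2}{\tau_i^2+t^2},\qquad \frac{g_i}{t}=1-2\zeta-(1-\zeta)\beta_i,\qquad \zeta=\frac{M^2}{30\sigma_0}.
$$
The quantities $\beta_x$, $\beta_y$ and $\beta_x-\beta_y$ all increase with time, and they reach $1/2$, $1/4$ and $1/4$ at $t_f$. Condition (i) holds with $\lambda=2$. For $\zeta\le1/5$ we have $2g_x\ge g_y\ge0$, so (ii) and (iii) hold on every interval $[0,t_1]$ provided $MT/\sigma_0<1/2$. This covers $J/\psi$ with $\sigma_0=5\ {\rm GeV}^2$ ($\zeta\simeq0.06$) and $\Upsilon$ with $\sigma_0=20\ {\rm GeV}^2$ ($\zeta\simeq0.15$).

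Any temperature history with $MT/\sigma_0\le1/4$ gives $k\le1/3$. For $MT/\sigma_0=0.1$, the function $k(t)$ equals 0.08, 0.14 and 0.24 at $t=3$, 4 and 5 fm/$c$. A ratio $r_{AA}=0.95\,r_0$ then allows at most $\bar v_2\simeq0.013$, while $r_{AA}=0.75\,r_0$ allows $\bar v_2\simeq0.08$. This agrees qualitatively with the pattern found in Ref. [3], where the elliptic flow is small at RHIC and becomes sizeable at the LHC as $r_{AA}$ drops.

## 6. Conclusion

We have included the center-of-mass motion of a heavy quark pair in its quantum evolution. The second moments close for any complex potential, and for soft scattering the full distribution is a positive average over color histories. Elliptic flow generated by drag must be accompanied by a drop in $r_{AA}$, and Eq. (20) gives the optimal constant. The ratio $k_{AA}$ removes the primordial fraction and constrains when regeneration ends.

These results have definite limits. The uniform temperature excludes the leakage effect, which adds its own hardening and flow. The motion is nonrelativistic, which is a rough approximation for $J/\psi$ at the LHC, so the numbers above are an illustration and not a comparison with data. Outside the dipole limit, the inequality is proved only to first order in the center-of-mass drag. Uncorrelated pairs with non-Gaussian spectra obey Eq. (7), but the inequality does not cover them unless they thermalize before binding. Extending the bound to these cases remains open.
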